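\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theoremx}{Theorem}
\renewcommand{\theTheoremx}{\Alph{Theoremx}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Setup}[Theorem]{Setup}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\El}{E}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
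\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\gs}{\geqslant}
\newcommand{\ls}{\leqslant}

\begin{document}

\title[Splitting and cancellation via critical primes]{Splitting and cancellation for arbitrary modules over polynomial rings via critical primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finitely generated module over a Noetherian ring $R$ has a free summand, and is cancellative, if its free rank at each prime $\p$ exceeds $\dim(R/\p)$. For a polynomial or Laurent polynomial ring $R$ in $n\gs 0$ variables over any Noetherian ring $A$, we show that it suffices to test finitely many primes, and that the bound can be lowered by $n$ at those extended from $A$. This unifies the theorems of Stafford and De Stefani--Polstra--Yao with those of Bhatwadekar, Lindel, Rao and Roy on projective modules. The new bound is sharp. As an application, we extend Lyubeznik's estimate for the number of generators of a module to all Noetherian coefficient rings.
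\end{abstract}

\maketitle

\section{Introduction}

All rings in this article are commutative and Noetherian, and all modules are finitely generated. For an $R$-module $M$ and a prime $\p$, let $\delta_\p(M)$ be the largest rank of a free summand of $M_\p$. We call $M$ \emph{cancellative} if $Q\oplus M\cong Q\oplus N$, with $Q$ projective, implies $M\cong N$. The classical theorems of Serre \cite{Serre} and Bass \cite{Bass} on projective modules have the following extension to all modules.

\begin{Theorem}[\cite{Stafford}, \cite{DSPY}]\label{known1}
If $\delta_\p(M)>\dim(R/\p)$ for all $\p\in\Spec(R)$, then $M$ has a nonzero free summand and is cancellative.
\end{Theorem}

Baidya \cite{Baidya1,Baidya2} has since replaced the free summand, and the module being cancelled, by arbitrary modules. Versions of the theorems of Serre and Bass for non-Noetherian rings are in \cite{CLQ}. Over a polynomial ring, the bounds in all these results grow with the number of variables. For projective modules, however, the number of variables is known to be irrelevant. By a \emph{Laurent extension} of a ring $A$ we mean a ring obtained from $A[X_1,\ldots,X_n]$, with $n\gs0$, by inverting some of the variables, possibly none.

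\begin{Theorem}[\cite{BLR}, \cite{Lindel}]\label{known2}
Let $R$ be a Laurent extension of $A$. A projective $R$-module whose rank everywhere exceeds $\dim(A)$ has a nonzero free summand and is cancellative.
\end{Theorem}

For polynomial rings this is due to Plumstead \cite{Plumstead} in one variable, and to Bhatwadekar--Roy \cite{BR} and Rao \cite{Rao88} in general. One cannot simply delete the word ``projective'' and ask that $\delta_\p(M)>\dim(A)$ for all $\p$: this fails even when $A$ is a field (Example~\ref{sphere}). What matters is where the free rank drops. We call $\p$ \emph{critical} for $M$ if $\delta_\q(M)>\delta_\p(M)$ for all primes $\q\subsetneq\p$. There are finitely many critical primes, and they include the minimal primes of $R$. Our main results contain both Theorem~\ref{known1} and Theorem~\ref{known2}.

\begin{Theoremx}\label{A}
Let $R$ be a Laurent extension of a Noetherian ring $A$, and $M$ an $R$-module. Assume that each critical prime $\p$ of $M$ satisfies at least one of the following:
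\begin{enumerate}
\item $\delta_\p(M)>\dim(R/\p)$;
\item $\p=\q R$ for a prime $\q$ of $A$, and $\delta_\p(M)>\dim(A/\q)$.
\end{enumerate}
Then $M$ has a free summand of rank one.
\end{Theoremx}

\begin{Theoremx}\label{B}
Under the hypotheses of Theorem~\ref{A}, the module $M$ is cancellative.
\end{Theoremx}

A critical prime at which $M$ is free is a minimal prime, so it is extended from $A$. Hence both theorems apply as soon as
\[
\delta_\p(M)>\dim(A)\ \text{ where $M_\p$ is free},\qquad
\delta_\p(M)>\dim(R/\p)\ \text{ where $M_\p$ is not free}.
\]

De Stefani, Polstra and Yao also control the splitting map. Given a submodule $\E$ of $\Hom_R(M,R)$, they call a free summand of $M$ a \emph{free $\E$-summand} if the components of a projection onto it lie in $\E$. Their theorem on such summands improves in the same way.

\begin{Theoremx}\label{C}
Let $R$ be a Laurent extension of $A$, $M$ an $R$-module, and $\E\subseteq\Hom_R(M,R)$ a submodule. Assume the hypotheses of Theorem~\ref{A}, with both $\delta_\p(M)$ and the critical primes defined by means of free $\E_\p$-summands. Then $M$ has a free $\E$-summand of rank one.
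\end{Theoremx}

We prove more in Theorems~\ref{splitting} and~\ref{cancellation}. There $R$ may be any quotient of a Laurent extension, the bound is also lowered at primes extended from the first few variables, and the summand may have higher rank and lie in a prescribed submodule. We work with Krull dimension throughout. The refinement by the $j$-spectrum in \cite{DSPY} does not carry over to condition (2), since $A[X]$ has non-free invertible modules when $A$ is the local ring of a cusp.

Applied to a module of relations, our results show that any module $M$ over a Laurent extension $R$ of $A$ can be generated by
\begin{equation}\label{genbound}
\max\Big(\{\mu(M_\p)+\dim(A)\mid M_\p\text{ free}\}\cup\{\mu(M_\p)+\dim(R/\p)\mid M_\p\text{ not free}\}\Big)
\end{equation}
elements, where $\mu$ denotes the minimal number of generators. Lyubeznik \cite{Lyubeznik} proved this for polynomial rings over an infinite field, improving in that case on theorems of Sathaye \cite{Sathaye} and Mohan Kumar \cite{MK}. Garc\'ia L\'opez \cite{GL} obtained related bounds for affine coefficient rings under regularity assumptions.

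The critical primes are the finite set of primes used in \cite[Lemmas 3.6 and 4.2]{DSPY}. Several of our tools come from the projective case. The change of variables is that of Nagata and Suslin. The substitution in Proposition~\ref{row1}, and the transfer of operations from a free localization back to the module, are modeled on Lindel's work \cite{Lindel}. The double ring is used as in \cite{DK}. The new ingredients are a filtration of the loci where the free rank drops, and statements on vectors that hold relative to ideals not extended from the coefficient ring.

Section~\ref{rows} proves these statements on vectors, and Section~\ref{filtration} constructs the filtration. We deduce Theorems~\ref{A},~\ref{B} and~\ref{C} in Section~\ref{main}. Section~\ref{applications} contains the applications and the examples showing sharpness.

\section{Unimodular vectors over Laurent extensions}\label{rows}

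In this section $S$ denotes a ring and $t$ a positive integer. The unit ideal has infinite height, and the zero ring has dimension $-1$. For $f\in S^t$, we write $(f)$ for the ideal generated by its entries. The group $\El_t(S)$ is generated by the elementary matrices $e_{ij}(b)$. For an ideal $\fb$, the group $\El_t(S,\fb)$ is the normal closure in $\El_t(S)$ of those with $b\in\fb$. We use the following known facts.

\begin{itemize}
\item[(F1)] Over a Laurent extension of a field, projective modules are free \cite{Quillen,Suslin76,Swan}, and $\SL_3=\El_3$ \cite[\S7]{Suslin77}.
\item[(F2)] For any ring $B$ and $r\gs3$, a unimodular vector in $B[y]^r$ with a monic entry is in the $\El_r(B[y])$-orbit of $(1,0,\ldots,0)$ \cite{Rao85}.
\item[(F3)] For $r\gs3$, the group generated by the $e_{ij}(b)$ with $b\in\fb$ contains $\El_r(S,\fb^2)$; see \cite[Lemma 3.1]{DK}.
\item[(F4)] For an ideal $O\subseteq B[y]$, the ideal of leading coefficients of $O$ has height at least $\height(O)$; see \cite[Chapter III, \S3]{Lam}.
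\end{itemize}

We also use prime avoidance for cosets: given finitely many primes, none of which contains $(g)+\fa$, some element of $g+\fa$ lies outside all of them.

\begin{Lemma}\label{general}
Let $\fa\subseteq S$ be an ideal and $f\in S^t$. After changing $f$ modulo $\fa$, each $f_i$ avoids the minimal primes of $(f_1,\ldots,f_{i-1})$ that do not contain $\fa$. For any $f$ with this property, a prime containing $(f)$ but not $\fa$ has height at least $t$.
\end{Lemma}

\begin{proof}
Choose the entries in turn by prime avoidance. A prime containing $f_1,\ldots,f_i$ but not $\fa$ strictly contains a minimal prime of $(f_1,\ldots,f_{i-1})$, so it has height at least $i$ by induction.
\end{proof}

An element of $S=B[y]$ or $S=B[y,y^{-1}]$ will be called \emph{special} if its leading coefficient is a unit of $B$ and, in the second case, so is its lowest coefficient. If $g$ is special, then $S/(g)$ is a finite $B$-module. In a Laurent extension we order the monomials lexicographically, with $X_1>\cdots>X_n$, and we call an element \emph{lex-monic} if its largest monomial has coefficient $1$.

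\begin{Lemma}\label{variables}
Let $S$ be a Laurent extension of a domain $C$ in $n\gs1$ variables, numbered so that $y=X_n$ is inverted if any variable is. Let $O$ be an ideal with $\height(O)>\dim(C)$, and $\Sigma$ a finite set of monomials. Then $S=B[y]$ or $S=B[y,y^{-1}]$ for a $C$-subalgebra $B$ over which $y$ is an indeterminate, in such a way that:
\begin{enumerate}
\item $O$ contains a special element;
\item the members of $\Sigma$ have units of $B$ as leading coefficients in $y$, and their degrees in $y$ increase strictly with the lexicographic order.
\end{enumerate}
\end{Lemma}

\begin{proof}
The contraction of $O$ to $C[X_1,\ldots,X_n]$ has the same height as $O$. Applying (F4) to $X_1,\ldots,X_n$ in turn, we find a lex-monic $g_1\in O$. Let $\iota$ be the involution of $S$ sending each inverted variable to its inverse. In the same way, there is a lex-monic $g_2\in\iota(O)$. Enlarge $\Sigma$ to include the monomials of $g_1$ and $g_2$.

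Put $N_i=\ell^{\,n-i}$. For $i<n$, define $X_i'$ by $X_i=X_i'y^{N_i}$ if $X_i$ is inverted, and by $X_i=X_i'+y^{N_i}+y^{-N_i}$ if it is not. The term $y^{-N_i}$ is omitted when $y$ is not inverted. Let $B$ be the corresponding Laurent extension of $C$ in the $X_i'$. A monomial $X^\alpha$ has degree $\sum\alpha_iN_i$ in $y$, with a unit as leading coefficient. So (2) holds for $\ell\gg0$, and the leading coefficients of $g_1$ and $g_2$ are then units. If $y$ is not inverted, $g_1$ is special. Otherwise $\iota(B)=B$, and $y^rg_1+y^{-r}\iota(g_2)\in O$ is special for $r\gg0$.
\end{proof}

\begin{Lemma}\label{correction}
Let $D$ be a ring and $s\in D$, with $\dim(D_s)\ls t-2$. Let $f\in D^t$ be unimodular over $D_s$. For each $N\gs1$ there is $N'\gs N$ such that every $f'\equiv f \pmod{s^{N'}}$ that is unimodular over $D_s$ lies in the orbit $\El_t(D,s^ND)f$.
\end{Lemma}

\begin{proof}
Call a finite sequence in $D$ \emph{generic} if, for all $j$, any $j$ of its terms generate an ideal of height at least $j$ in $D_s$. Suppose we are given a generic sequence, an integer $m\gs0$, and $h\in D^t$ unimodular over $D_s$. Elementary operations with coefficients in $s^mD$ can then change $h$ so that appending it keeps the sequence generic. Indeed, for $i=1,\ldots,t$ in turn, we add to $h_i$ an element of $s^m(h_l\mid l\ne i)$ so as to avoid the minimal primes, in $D_s$, of all ideals generated by sets of earlier terms.

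Since $\El_t(D,s^ND)$ is normal in $\El_t(D)$, we may therefore assume that $f$ is generic. Then there is $k$ such that any $t-1$ entries of $f$ generate an ideal containing $s^k$. Put $N'=N+k$. Given $f'$, we use operations with coefficients in $s^{N'}D$ to make the concatenation of $f$ and $f'$ generic. Each ideal
\[
H_i=(f'_1,\ldots,f'_{i-1},f_{i+1},\ldots,f_t)
\]
now contains a power of $s$. Moreover $s^k\in H_i+(s^{k+1})$, and iterating gives $s^k\in H_i$. Thus $f_i'-f_i\in s^NH_i$, and we can replace $f_i$ by $f_i'$, for $i=1,\ldots,t$ in turn, by operations with coefficients in $s^ND$.
\end{proof}

The two main results of this section concern the following situation.

\begin{Setup}\label{setup}
The ring $S$ is a Laurent extension of a domain $C$ with $\dim(C)<t$. We are given $0\ne s\in C$ and an ideal $I\subseteq S$ such that $(S/I)_s$ is a finite $C_s$-algebra of dimension at most $t-2$. We put $\fb=sI$.
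\end{Setup}

The case $I=S$ is allowed. Note that the conditions are preserved on replacing $s$, $I$ and $\fb$ by their $m$-th powers.

\begin{Proposition}\label{row1}
In Setup~\ref{setup}, let $f\in S^t$ satisfy $s\in(f)+s\fb$. For every $m\gs1$ there is $f'\equiv f\pmod{\fb^m}$ that is unimodular over $S_s$.
\end{Proposition}

\begin{proof}
\emph{Step 1.} We show that if $s\in(f)+(s^2)$ and $N\gs2$, then $f$ is congruent modulo $s^N$ to a vector that is unimodular over $S_s$. The hypothesis depends only on $f$ modulo $s^N$. We use induction on the number $n$ of variables. For $n=0$, apply Lemma~\ref{general} with $\fa=(s^N)$.

Let $n\gs1$, and number the variables as in Lemma~\ref{variables}. By induction we may assume that $f$ is unimodular over $(S/(y-1))_s$. Apply Lemma~\ref{general} with $\fa=s^N(y-1)S$. In particular, $f_t$ now avoids the minimal primes $P_1,\ldots,P_l$ of $(f_1,\ldots,f_{t-1})$ that do not contain $\fa$.

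By taking a product, choose a lex-monic $g$ lying in every $P_i$ that contains a lex-monic element. Each $P_i$ contains
\[
f_t+s^N(y-1)gX_1^r
\]
for at most one $r\gs0$. This is clear if $g\in P_i$. If $g\notin P_i$, two values $r>r'$ would put the lex-monic element $(y-1)g(X_1^r-X_1^{r'})$ in $P_i$, contrary to the choice of $g$. Replace $f_t$ by the displayed element, with $r\gg0$. The conclusion of Lemma~\ref{general} still holds. In addition, the largest monomial occurring in $f$ occurs only in $f_t$, with coefficient $s^N$.

Let $O=(f)S_s\cap S$. A prime containing $(f)$ but not $s$ cannot contain $y-1$. Hence $\height(O)\gs t>\dim(C)$. Apply Lemma~\ref{variables} to $O$ and the monomials of $f$. Then $S/O$ is finite over $B$. By hypothesis $s$ is a unit in $S/O$, and so it is a unit in $B/(O\cap B)$. We may thus choose $c\in O\cap B$ with $c\equiv1\pmod{s^NB}$.

If $y$ is not inverted, put $z=y$ and $k=0$. If it is, put $z=y^{-1}$ and let $k$ be the degree of $f_t$ in $y$. In both cases $f=y^kF(z)$ with $F\in B[z]^t$, and $F(1)$ is unimodular over $B_s$. Furthermore, $F$ is unimodular over $B_{sc}[z]$. Indeed, $f$ is unimodular over $S_{sc}$, and when $y$ is inverted the last entry of $F(0)$ is $s^N$ times a unit. Set
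\[
G=F\big(1+c(z-1)\big).
\]
This is the image of $F$ under a $B$-algebra endomorphism of $B[z]$, so it is unimodular over $B_{sc}[z]$. Since $G\equiv F(1)\pmod c$, it is unimodular over $B_s[z]$. Finally, $G\equiv F\pmod{s^N}$, so $y^kG$ is the required vector.

\emph{Step 2.} By the Artin--Rees Lemma, there is $N\gs2$ with $I^m\cap s^NS\subseteq s^mI^m=\fb^m$. Let $D=S/I^m$. The hypothesis on $f$ shows that it is unimodular over $D_s$. Take $N'$ from Lemma~\ref{correction}. Step 1 gives $f''\equiv f\pmod{s^{N'}}$ that is unimodular over $S_s$. Some element of $\El_t(D,s^ND)$ carries $f''$ to $f$ in $D^t$, and we lift it to $\varepsilon\in\El_t(S,s^NS)$. Then $f'=\varepsilon f''$ is unimodular over $S_s$, and it agrees with $f$ modulo both $I^m$ and $s^N$.
\end{proof}

\begin{Proposition}\label{row2}
In Setup~\ref{setup}, assume that $t\gs2$, and let $e_0=(1,0,\ldots,0)\in S^{t+1}$. Every unimodular vector congruent to $e_0$ modulo $\fb$ lies in $\El_{t+1}(S,\fb)e_0$.
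\end{Proposition}

\begin{proof}
Put $\Gamma=\El_{t+1}(S,\fb)$. For $f\in S^t$, the orbit $\Gamma(1,f)$ depends only on $f$ modulo $\fb$. It is therefore enough to prove that $(a,f)\in\Gamma(1,f)$ whenever $(a,f)$ is unimodular and $a\equiv1\pmod\fb$. As $\Gamma$ is normal in $\El_{t+1}(S)$, this assertion is unaffected by
\begin{enumerate}
\item[(i)] adding to some $f_i$ a multiple of another entry of $(a,f)$;
\item[(ii)] adding to $a$ an element of $\fb\cdot(f)$.
\end{enumerate}
In particular it holds if $f$ is unimodular. This settles the case $a=0$. By Lemma~\ref{general} with $\fa=(a)$, it also settles the case $S=C$. Assume from now on that $a\ne0$ and that there is at least one variable.

Apply Lemma~\ref{general} in $S/(a)$ to $f_2,\ldots,f_t$, with $\fa=(f_1)$. No prime contains both $f_1$ and $O=(a,f_2,\ldots,f_t)$, so we obtain $\height(O)\gs t$. Replacing $f_2$ by $f_2+(1-f_2)a$, we also have $f_2\equiv1\pmod s$. Lemma~\ref{variables} provides $B$, $y$ and a special $g\in O$. Add $y^rg$ to $f_1$, or $(y^r+y^{-r})g$ if $y$ is inverted, with $r\gg0$. This makes $f_1$ special.

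Let $\fc=\fb\cap B$ and $D=S/(f_1S+\fc S)$. The inclusion $(B/\fc)_s\subseteq(S/I)_s$ is finite, and $D$ is finite over $B/\fc$. Hence $\dim(D_s)\ls t-2$. Apply Lemma~\ref{general} in $D$ to $f_2,\ldots,f_t$, with $\fa=(sa)$. Any prime of $D$ containing these entries must now contain $s$ or $a$. The first is excluded by $f_2\equiv1\pmod s$, and the second by the unimodularity of $(a,f)$. So there is $h\in(f)$ with $h\equiv1\pmod{\fc S}$. After adding $(1-a)h$ to $a$, we have $a\equiv1\pmod{\fc S}$.

Consider the double ring $\widetilde B=\{(b,b')\in B\times B\mid b-b'\in\fc\}$, and let $\widetilde S$ be $\widetilde B[y]$ or $\widetilde B[y,y^{-1}]$, according to the form of $S$. The vectors $(a,f)$ and $(1,f)$ are the two projections of a vector $v\in\widetilde S^{\,t+1}$. It is unimodular, because every prime of $\widetilde S$ contains the kernel of one of the projections. It also has a special entry.

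We claim that $v\in\El_{t+1}(\widetilde S)e_0$. The matrices $\operatorname{diag}(u,u^{-1})$ are products of elementary matrices. So we may assume that the special entry is a monic $w\in\widetilde B[y]$, whose constant term is a unit if $y$ is inverted. Then $\widetilde S/(w)=\widetilde B[y]/(w)$. Subtracting multiples of $w$ from the other entries, we obtain a unimodular vector over $\widetilde B[y]$, and (F2) proves the claim.

Projecting gives $(a,f)=\varepsilon e_0$ and $(1,f)=\varepsilon'e_0$, where $\varepsilon$ and $\varepsilon'$ are products of elementary matrices whose corresponding factors agree modulo $\fc S\subseteq\fb$. Thus $\varepsilon\varepsilon'^{-1}\in\Gamma$, as required.
\end{proof}

\section{Critical primes}\label{filtration}

In this section and the next, $\Omega$ is a Laurent extension of $A$ in variables $X_1,\ldots,X_n$, taken in a fixed order, and $R$ is a quotient of $\Omega$. We regard $\Spec(R)$ as a closed subset of $\Spec(\Omega)$. Let $\Omega_j\subseteq\Omega$ be the Laurent extension in the first $j$ variables, so that $\Omega_0=A$.

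It is convenient to work with a \emph{pairing}, that is, two $R$-modules $M$ and $\E$ with a bilinear map $\E\times M\to R$, written $(\varphi,x)\mapsto\varphi(x)$. Let $\delta_\p$ be the rank of the induced bilinear form over the residue field $\kappa(\p)$. This is the largest $r$ for which some $r\times r$ determinant $\det(\varphi_i(x_j))$ lies outside $\p$. When $\E\subseteq\Hom_R(M,R)$, it is therefore the largest rank of a free $\E_\p$-summand of $M_\p$. The sets
\[
Y_t=\{\p\in\Spec(R)\mid\delta_\p\ls t\}
\]
are closed, being defined by minors, and $Y_t=\Spec(R)$ for $t\gg0$. As before, $\p$ is \emph{critical} if $\delta_\q>\delta_\p$ for all $\q\subsetneq\p$ in $\Spec(R)$. Equivalently, $\p$ is a minimal member of some $Y_t$.

\begin{Definition}
For a prime $\p$ of $\Omega$, let $j(\p)$ be the least $j$ with $\p=(\p\cap\Omega_j)\Omega$. Put
\[
d(\p)=\begin{cases}
\dim(\Omega/\p)&\text{if } j(\p)=n,\\[2pt]
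\displaystyle\max_{0\ls i\ls j(\p)}\dim\big(\Omega_i/(\p\cap\Omega_i)\big)&\text{if } j(\p)<n.
\end{cases}
\]
A pairing is \emph{large} if $\delta_\p>d(\p)$ for each of its critical primes $\p$.
\end{Definition}

When $A$ is finitely generated over a field or over $\mathbb Z$, we simply have
\[
d(\p)=\dim(\Omega/\p)-(n-j(\p)).
\]
The maximum appears because, in general, a finitely generated extension of a domain can have smaller dimension. The following standard lemma says that the loss is at most one.

\begin{Lemma}\label{dimension}
Let $C\subseteq D$ be domains, with $D$ a finitely generated $C$-algebra of transcendence degree $\tau$. Then $\dim(D)\gs\dim(C)-1+\tau$.
\end{Lemma}

\begin{proof}
By Noether normalization, there is $0\ne s\in C$ such that $D_s$ is a finite extension of a polynomial ring in $\tau$ variables over $C_s$. It remains to see that $\dim(C_s)\gs\dim(C)-1$. Given a chain of primes $0=\q_0\subsetneq\cdots\subsetneq\q_r$ in $C$, we can replace $\q_1,\ldots,\q_{r-1}$ in turn by primes not containing $s$. Indeed, $\q_{i+1}/\q_{i-1}$ contains infinitely many primes of height one, and only finitely many of them contain $s$.
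\end{proof}

It follows that
\begin{equation}\label{compare}
d(\p)\ls\dim(\Omega/\p)\ \text{ for all }\p,\qquad d(\q\Omega)=\dim(A/\q)\ \text{ for }\q\in\Spec(A).
\end{equation}
Thus the pairings in Theorems~\ref{A},~\ref{B} and~\ref{C} are large. We now cut $\Spec(R)$ into pieces to which Section~\ref{rows} applies.

\begin{Definition}\label{cell}
Let $Z\subseteq\Spec(R)$ be closed and $P\in\Spec(R)$. We say that $Z\cup V(P)$ is obtained from $Z$ by \emph{attaching a $t$-cell} if:
\begin{enumerate}
\item $S=R/P$ is as in Setup~\ref{setup} for some $C$, $s$ and $I$, and $Z\cap\Spec(S)=V(\fb)$;
\item $\delta_\q=t$ for all $\q\in V(P)\smallsetminus Z$;
\item there are $R$-linear maps $\theta:M\to S^t$ and $\psi:\E\to S^t$ such that the dot product $\psi(\varphi)\cdot\theta(x)$ equals $s\,\varphi(x)$ in $S$, for all $\varphi$ and $x$.
\end{enumerate}
\end{Definition}

In this situation, let $J\subseteq R$ be the radical ideal of $Z$. At a prime $\q$ of $S$ outside $V(\fb)$, the pairing has rank $t$ and factors through $\kappa(\q)^t$. So $\theta$ and $\psi$ are surjective at $\q$, by Nakayama's Lemma. Since also $JS\not\subseteq\q$, there is $m\gs1$ with
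\begin{equation}\label{onto}
\fb^mS^t\subseteq\theta(JM)\qquad\text{and}\qquad\fb^mS^t\subseteq\psi(J\E).
\end{equation}

\begin{Proposition}\label{cells}
For a large pairing, $Y_0$ is empty, and for each $t\gs1$ the set $Y_t$ is obtained from $Y_{t-1}$ by attaching finitely many $t$-cells in succession.
\end{Proposition}

\begin{proof}
A minimal member $\p$ of $Y_0$ would have $d(\p)<0$, so $Y_0=\emptyset$. Fix $t\gs1$.

\smallskip
\noindent\emph{Claim.} Let $\fa$ and $\fc$ be ideals of $\Omega_j$ such that $\dim(\Omega_j/\fa)<t$, and such that $V(\fa\Omega)$ and $V(\fc\Omega)$ lie in $Y_t$. Put $Z=Y_{t-1}\cup V(\fc\Omega)$. Then $Z\cup V(\fa\Omega)$ is obtained from $Z$ by attaching finitely many $t$-cells.
\smallskip

The Claim implies the proposition. Indeed, each minimal member $\p$ of $Y_t$ has $d(\p)<t$. Add the sets $V(\p)$ to $Y_{t-1}$ in order of increasing $j(\p)$. At each stage the Claim applies with $j=j(\p)$ and $\fa=\p\cap\Omega_j$, since the sets already added are defined by ideals of $\Omega_j$.

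We prove the Claim by descending induction on $j$ and, for fixed $j$, by Noetherian induction on $V(\fa)$. Adding irreducible components one at a time, we may assume that $\fa$ is prime. Put $P=\fa\Omega$, $C=\Omega_j/\fa$ and $S=\Omega/P$, so that $S$ is a Laurent extension of $C$. We may assume that $P\notin Z$, and then $\delta_P=t$. If $j<n$ and $\dim(C)\ls t-2$, we extend $\fa$ and $\fc$ to $\Omega_{j+1}$ and use the Claim for $j+1$. So we may also assume that $j=n$ or $\dim(C)=t-1$.

We first examine the primes $Q\in Z\cap V(P)$ with $Q\cap\Omega_j=\fa$. If one exists, then $Q\ne P$, so $j<n$ and $\dim(C)=t-1$. We have $\fc\not\subseteq Q$, since $P\notin Z$. Hence $\delta_Q\ls t-1$. Choose a critical prime $\p\subseteq Q$ with $\delta_\p=\delta_Q$, and note that $\p\cap\Omega_j\subseteq\fa$. If $j(\p)\ls j$, then $\p\subseteq P$, which contradicts $\delta_P=t$. If $j<j(\p)<n$, then $t-1=\dim(C)\ls d(\p)<\delta_\p$, again a contradiction. Therefore $j(\p)=n$. Let $\tau$ be the transcendence degree of $\Omega/Q$ over $C$. Lemma~\ref{dimension} gives
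\[
t-2+\tau\ls\dim(\Omega/Q)\ls\dim(\Omega/\p)=d(\p)\ls\delta_Q-1\ls t-2.
\]
So every such $Q$ satisfies
\begin{equation}\label{fibre}
\tau=0,\qquad\dim(\Omega/Q)=t-2,\qquad\delta_Q=t-1.
\end{equation}

Let $K$ be the fraction field of $C$, and let $I\subseteq S$ be the radical ideal of $Z\cap V(P)$. By \eqref{fibre}, the algebra $K\otimes_C S/I$ is finite over $K$. Choose $0\ne s\in C$ such that $(S/I)_s$ is finite over $C_s$, and such that $s$ lies in every minimal prime of $I$ having nonzero contraction to $C$. Then $\dim((S/I)_s)\ls t-2$ by \eqref{fibre}. So we are in Setup~\ref{setup}, and we remain there if $s$ is replaced by a nonzero multiple in $C$.

Next we construct $\theta$ and $\psi$. Let $S'=K\otimes_CS$, a Laurent extension of $K$. Let $\overline M$ be the quotient of $M\otimes_RS'$ by the submodule on which all members of $\E$ vanish. It has rank $t$. By \eqref{fibre}, the pairing has rank at least $t-1$ at every prime of $S'$. Hence $\overline M$ is locally the direct sum of a free module of rank $t-1$ and a module of rank one. Over a factorial domain, the dual of a module of rank one is free. Thus $\Hom_{S'}(\overline M,S')$ is projective of rank $t$, and it has a basis $\lambda_1,\ldots,\lambda_t$ by (F1). Send $x\in M$ to $(\lambda_i(x))_i$, and send $\varphi\in\E$ to its coordinates in this basis. The dot product of these two vectors is $\varphi(x)$. Clearing denominators and replacing $s$ by a multiple, we obtain maps as in Definition~\ref{cell}(3).

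By the Noetherian induction, the set $Z_1=Z\cup\Spec(S/sS)$ is obtained from $Z$ by attaching $t$-cells. We have $Z_1\cap\Spec(S)=V(sI)$ and $V(P)\smallsetminus Z_1\subseteq Y_t\smallsetminus Y_{t-1}$. So one more $t$-cell gives $Z\cup V(P)$.
\end{proof}

\section{Free summands and cancellation}\label{main}

We keep the notation of Section~\ref{filtration}. For $x\in M$, let $\E(x)$ be the ideal $\{\varphi(x)\mid\varphi\in\E\}$. We say that $x$ is \emph{unimodular on} a set of primes if none of them contains $\E(x)$.

\begin{Theorem}\label{splitting}
Let $R$ be a quotient of a Laurent extension of $A$, let $\E\times M\to R$ be a pairing, and let $i\gs1$. Assume that $\delta_\p\gs d(\p)+i$ for every critical prime $\p$. Then there are $x_1,\ldots,x_i\in M$ and $\varphi_1,\ldots,\varphi_i\in\E$ such that $(\varphi_k(x_l))$ is the identity matrix.
\end{Theorem}

\begin{proof}
Let $i=1$. We need an element that is unimodular on $\Spec(R)$. By Proposition~\ref{cells}, it suffices to pass from an element $x$ unimodular on $Z$ to one unimodular on $Z\cup V(P)$, in the situation of Definition~\ref{cell}.

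Put $f=\theta(x)$. We have $\E(x)S+\fb=S$ and $s\E(x)S\subseteq(f)$, so $s\in(f)+s\fb$. By Proposition~\ref{row1} and \eqref{onto}, there is $z\in JM$ such that $\theta(x+z)$ is unimodular over $S_s$. The element $x+z$ is unimodular on $Z$ because $z\in JM$. At a prime $\q\in V(P)\smallsetminus Z$, the vector $\theta(x+z)$ is nonzero in $\kappa(\q)^t$ and $\psi$ is surjective. Hence $\varphi(x+z)\notin\q$ for some $\varphi\in\E$, as required.

For $i>1$, choose $x_1$ and $\varphi_1$ with $\varphi_1(x_1)=1$. Then $M=Rx_1\oplus M'$ and $\E=R\varphi_1\oplus\E'$, where $M'=\ker(\varphi_1)$ and $\E'=\{\varphi\mid\varphi(x_1)=0\}$. The pairing between $\E'$ and $M'$ has rank $\delta_\p-1$ at each $\p$, so it has the same critical primes. We conclude by induction on $i$.
\end{proof}

Theorems~\ref{A} and~\ref{C} follow, in view of \eqref{compare}. To find a free $\E$-summand of $M$ inside a submodule $N$, one applies Theorem~\ref{splitting} to the pairing $\E\times N\to R$.

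We turn to cancellation. For $z\in M$ and $\varphi\in\E$, define automorphisms of $R\oplus M$ by
\[
\alpha_z(a,x)=(a,x+az),\qquad\beta_\varphi(a,x)=(a+\varphi(x),x).
\]
They preserve the ideal $(a)+\E(x)$. For an ideal $J$, let $G(J)$ be the group generated by all the $\alpha_z$ and by the $\beta_\varphi$ with $\varphi\in J\E$. Modulo $J$, each member of $G(J)$ acts as some $\alpha_z$. In particular, it does not change $a$ modulo $J$.

\begin{Proposition}\label{transitive}
Consider a large pairing. Let $r\gs1$, and let $J_r$ be the radical ideal of $Y_r$. If $(a)+\E(x)=R$ and $a\equiv1\pmod{J_r}$, then some member of $G(J_r)$ carries $(a,x)$ to $(1,0)$.
\end{Proposition}

\begin{proof}
By Theorem~\ref{splitting}, there are $x_0$ and $\varphi_0$ with $\varphi_0(x_0)=1$. Suppose that $a\equiv1$ modulo an ideal $J$. Applying $\alpha_{x_0-x}$ and then $\beta_{(1-a)\varphi_0}$ turns $a$ into
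\[
1+(1-a)^2\varphi_0(x-x_0).
\]
Also, $\alpha_{-x}$ turns $x$ into $(1-a)x$. Repeating the first operation and then applying the second, we see that
\begin{equation}\label{deep}
\text{for each $l$, some member of $G(J)$ makes $(a,x)\equiv(1,0)\pmod{J^l}$.}
\end{equation}

By Proposition~\ref{cells}, $\Spec(R)$ is obtained from $Y_r$ by attaching $t$-cells with $t\gs2$. Consider one of them, in the notation of Definition~\ref{cell} and \eqref{onto}. Then $J\subseteq J_r$. Assuming that $a\equiv1\pmod J$, we show that a member of $G(J)$ makes $a\equiv1\pmod{J\cap P}$. This suffices: after the last cell $a-1$ is nilpotent, and we finish by applying \eqref{deep} to the nilradical.

The vector $v=(a,\theta(x))\in S^{t+1}$ is unimodular. Indeed, $a$ is a unit along $V(\fb)$, while away from $V(\fb)$ the element $s$ is a unit and $s\E(x)S\subseteq(\theta(x))$. Since $JS$ and $\fb$ have the same radical, \eqref{deep} lets us assume that $v\equiv e_0\pmod{\fb^{4m}}$.

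Index the coordinates of $v$ by $0,\ldots,t$, and let $e_1,\ldots,e_t$ be the standard basis of $S^t$. Let $b\in\fb^m$ and $1\ls i\ls t$. By \eqref{onto}, there are $z\in M$ and $\varphi\in J\E$ with $\theta(z)=be_i$ and $\psi(\varphi)=sbe_i$. As $S$ is a domain, $\alpha_z$ and $\beta_\varphi$ act on the vectors $(a,\theta(x))$ as the matrices $e_{i0}(b)$ and $e_{0i}(b)$. By taking commutators, we see that the group generated by these matrices contains every $e_{ij}(b')$ with $b'\in\fb^{2m}$. By (F3), it contains $\El_{t+1}(S,\fb^{4m})$. Proposition~\ref{row2}, applied to $\fb^{4m}$, now gives a member of $G(J)$ that carries $v$ to $e_0$. It makes $a\equiv1\pmod P$, and it preserves $a$ modulo $J$.
\end{proof}

Elementary operations do not suffice on $Y_1$, because $\SL_2\ne\El_2$ over a polynomial ring in two variables. We handle this set by adding a free summand and then removing it with Proposition~\ref{transitive}.

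\begin{Theorem}\label{cancellation}
Let $R$ be a quotient of a Laurent extension of $A$, and $M$ an $R$-module such that $\delta_\p(M)>d(\p)$ for every critical prime $\p$ of $M$. Then $M$ is cancellative.
\end{Theorem}

\begin{proof}
In this proof every module is paired with its full dual. Adding a free summand to $M$ does not change the critical primes, so it preserves the hypothesis. Since a projective module is a summand of a free one, it is enough to cancel a single copy of $R$. Put $L=R\oplus M$. We show that $\Aut(L)$ carries any unimodular $u\in L$ to $(1,0)$, which gives $L/Ru\cong M$. By Proposition~\ref{transitive} with $r=1$, it suffices to make the first coordinate of $u$ congruent to $1$ modulo $J_1$. We may assume that $Y_1\ne\emptyset$.

A minimal member $\p$ of $Y_1$ has $d(\p)=0$, so it is extended from a maximal ideal of $\Omega_{j(\p)}$. Suppose that two such primes $\p$ and $\p'$, with $j(\p)\ls j(\p')$, lie in a common prime. That prime contracts to $\p'\cap\Omega_{j(\p')}$, whence $\p\subseteq\p'$ and so $\p=\p'$. Thus these primes are pairwise comaximal, and $R/J_1$ is a finite product of Laurent extensions of fields.

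By Theorem~\ref{splitting}, we can write $M=R\oplus M'$, so that $L=R^2\oplus M'$. Every linear form on $M'$ takes values in $J_1$, because $\delta_\p(M')=0$ on $Y_1$. Hence the component of $u$ in $R^2$ is unimodular modulo $J_1$, and some $g\in\SL_2(R/J_1)$ carries it to $(1,0)$. By (F1), the matrix $1\oplus g$ lies in $\El_3(R/J_1)$. Lift it to $\gamma\in\El_3(R)$, and let $\gamma$ act on $R\oplus L=R^3\oplus M'$, fixing $M'$.

The element $\gamma(1,0)\in R\oplus L$ is unimodular, and its first coordinate is $1$ modulo $J_1$. The locus where $\delta_\p(L)\ls2$ is $V(J_1)$. So Proposition~\ref{transitive}, applied to $L$ with $r=2$, gives $\varepsilon\in G(J_1)\subseteq\Aut(R\oplus L)$ with $\varepsilon\gamma(1,0)=(1,0)$. Therefore $\varepsilon\gamma$ induces an automorphism $\sigma$ of $(R\oplus L)/R(1,0)=L$. Modulo $J_1$, the map $\varepsilon$ acts as some $\alpha_z$, which fixes $0\oplus L$ pointwise. It follows that $\sigma\equiv g\oplus\mathrm{id}_{M'}\pmod{J_1}$. The first coordinate of $\sigma(u)$ is thus $1$ modulo $J_1$.
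\end{proof}

By \eqref{compare}, this proves Theorem~\ref{B}.

\section{Applications and sharpness}\label{applications}

In this section $R$ is a Laurent extension of $A$. Our first application is a case in which the local free ranks determine the global one exactly.

\begin{Corollary}
Let $A$ be a field, and let $M$ be an $R$-module that is free at all primes outside a finite set of maximal ideals. The largest rank of a free summand of $M$ is $\min_\p\delta_\p(M)$.
\end{Corollary}

\begin{proof}
Every critical prime is zero or maximal, so it has $d(\p)=0$. Theorem~\ref{splitting} gives a free summand of the stated rank, and localization shows that there is no larger one.
\end{proof}

There is also a bound that does not mention critical primes. It is lower by two than the uniform bound $\dim(R)+1$ coming from Theorem~\ref{known1}.

\begin{Corollary}\label{uniform}
Assume that $A$ is reduced and of finite dimension, and that $n\gs2$. If $\delta_\m(M)\gs\dim(R)-1$ for every maximal ideal $\m$, then $M$ has a nonzero free summand and is cancellative.
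\end{Corollary}

\begin{proof}
The inequality holds at all primes, and $\dim(A)\ls\dim(R)-2$. So the hypothesis of Theorem~\ref{A} holds at extended primes and at primes of height at least two. Any other prime $\p$ has height one and lies over a minimal prime $\q$ of $A$. Since $A_\q$ is a field, $R_\p$ is a discrete valuation ring. Hence $\delta_\p(M)=\delta_{\q R}(M)$, and $\p$ is not critical.
\end{proof}

\begin{Corollary}
For every nonzero $R$-module $M$,
\[
\mu(M)\ls\max_\p\{\mu(M_\p)+d(\p)\},
\]
where $\p$ runs over the primes in $\Supp(M)$ such that $\mu(M_\q)<\mu(M_\p)$ for all $\q\subsetneq\p$. In particular, $\mu(M)$ is at most the number \eqref{genbound}.
\end{Corollary}

\begin{proof}
Put $\overline R=R/\ann(M)$. Let $\overline R^{\,m}\to M$ be a surjection with kernel $N$, where $m$ exceeds the stated maximum. The pairing of $N$ with $\Hom(\overline R^{\,m},\overline R)$ has $\delta_\p=m-\mu(M_\p)$. Its critical primes are those in the statement, so it is large. By Theorem~\ref{splitting}, $N$ contains a unimodular vector $v$ of $\overline R^{\,m}$.

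The minimal primes $\p$ of $\overline R$ are among these critical primes, and they have $\mu(M_\p)\gs1$. Thus $m-1>d(\p)$ for each of them, and $\overline R^{\,m-1}$ is cancellative by Theorem~\ref{cancellation}. Hence $\overline R^{\,m}/\overline Rv\cong\overline R^{\,m-1}$, and $M$ is generated by $m-1$ elements. This proves the inequality. The last assertion follows from \eqref{compare}, because a prime in the statement at which $M$ is free is a minimal prime of $R$.
\end{proof}

We finish by showing that the hypotheses cannot be relaxed in two natural ways. First, the inequalities cannot be weakened at even one critical prime.

\begin{Example}\label{sphere}
Let $e\gs2$ be even, let $n\gs e+2$, and let $R=\mathbb R[X_1,\ldots,X_n]$. The prime
\[
\p=(X_1^2+\cdots+X_{e+1}^2-1,\ X_{e+2},\ldots,X_n)
\]
defines the $e$-sphere and has grade at least two. Let $\pi:R^{e+1}\to R/\p$ be the surjection given by $X_1,\ldots,X_{e+1}$. For any $r\gs0$, put
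\[
M=\ker(\pi)\oplus\p^{\oplus r},\qquad N=R^e\oplus\p^{\oplus(r+1)}.
\]
Schanuel's Lemma gives $R\oplus M\cong R\oplus N$. So the local free rank of $M$ is $e$ on $V(\p)$ and $e+1+r$ elsewhere. The critical primes are $0$, where the free rank is as large as we like, and $\p$, where it equals $\dim(R/\p)$.

Since $\p$ has grade at least two, every linear form on $M$ extends to $R^{e+1+r}$. A unimodular element of $M$ would therefore reduce modulo $\p$ to a nowhere vanishing tangent vector field on an even-dimensional sphere. No such field exists. Hence $M$ has no nonzero free summand, and $M\not\cong N$.

This shows that condition (1) is sharp in Theorems~\ref{A},~\ref{B} and~\ref{C}, and that $\delta_\p(M)>\dim(A)$ at all primes is not enough. Taking $n=e+2$ shows that Corollary~\ref{uniform} is sharp. To see that condition (2) is sharp, take this $R$ as the coefficient ring and extend $M$ and $N$ to any Laurent extension. Both conclusions still fail, as one sees by setting the new variables equal to $1$.
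\end{Example}

Second, one cannot replace $d(\p)$ by the least dimension of a ring over which $R/\p$ is a polynomial ring. In fact, the order of the variables cannot be chosen separately for each critical prime.

\begin{Example}
Let $R=k[X_1,X_2,X_3]$, where $k\ne\mathbb F_2$ is a field, and let
\[
\fa=\big(X_3,\ X_1X_2(X_1-1)(X_2-1)\big).
\]
Then $V(\fa)$ is a cycle of four lines. Gluing trivial line bundles around the cycle by a scalar different from $1$ gives a non-free invertible $R/\fa$-module $P$. Write $P$ as a summand of $(R/\fa)^r$, and let $M\subseteq R^r$ be its preimage. The local free rank of $M$ is $1$ on $V(\fa)$ and $r$ elsewhere. So the critical primes are $0$ and the ideals of the four lines, and each has $d(\p)=0$ for a suitable order of the variables. However, as in Example~\ref{sphere}, a unimodular element of $M$ would reduce to a unimodular element of $P$. Thus $M$ has no nonzero free summand.
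\end{Example}

\end{document}
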